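\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\e}{\epsilon}
\newcommand{\Bern}{\mathrm{Bern}}

\begin{document}

\title{Computing with Noisy AND Gates: Beating Elias's Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider two $k$-bit operands that are encoded separately and fed into $n$ noisy AND gates, followed by a decoder that wants their bitwise AND. Elias observed in 1958 that the gates can serve as wires that carry both operands to the decoder. This costs $2/C$ gates per bit, where $C$ is the capacity of the noise channel, and no better scheme appears to be known for uniform operands. Here, we show that this separation strategy is strictly suboptimal for every noise channel with $C>0$, every number of operands, and every symmetric function. Under weak noise, $1.9$ gates per bit suffice for two operands, and $0.591K$ suffice for a large number $K$ of operands. The general result follows from matching upper and lower bounds: the histogram of $K$ symbols from an alphabet of size $M$ costs $(K\log M-\log K!)/C+o(1)$ gates as $M\to\infty$. The gain comes from a shared dictionary that lets the gates discard the order of the operands. The main difficulty is that this saves only a bounded number of bits per block, so that the usual penalty for short blocks must be removed almost entirely.
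\end{abstract}

\section{Introduction}\label{sec:intro}

Ten years after the channel coding theorem, Elias~\cite{Elias} asked whether block codes can protect logic gates as well as they protect wires. In his model, two operands of length $k$ are encoded separately into words of length $n$. The words enter $n$ noisy gates in parallel, and a reliable decoder must produce the bitwise result. Linear codes handle XOR gates. For AND gates, Elias found that the ratio $n/k$ must grow without bound if the gate outputs are required to reveal nothing but the result. Negative results of this kind were developed by Peterson and Rabin~\cite{PR}, Winograd~\cite{Winograd}, and Ahlswede~\cite{Ahlswede}. Elias also noted that, once this requirement is dropped, $n>2k$ is enough under sufficiently weak noise. In that scheme the gates merely forward the operands, and the decoder does all of the computing. This leaves a basic question: is the factor of two necessary? In other words, is a noisy AND gate any better at computing the AND than a noisy wire?

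In modern terms, this is a problem of computation over a multiple-access channel (MAC), and Elias's scheme is source--channel separation. Building on the work of K\"orner and Marton~\cite{KM}, Nazer and Gastpar~\cite{NG} showed that linear codes can outperform separation, even for some nonlinear channels. Nested linear codes extend this approach to arbitrary discrete MACs~\cite{PP,LFPNG}. On the other hand, separation is optimal for most pairs of functions and deterministic channels~\cite{KND}. Applied directly to the AND of uniform bits, the algebraic methods fall short of Elias's scheme. For instance, under weak noise, computing the ternary sum of the operands with a nested linear code costs about $2.7$ gates per bit. Sending the operands uncoded and then repairing the result, in the manner of the systematic codes in~\cite{NG}, costs about $2.25$. To our knowledge, no cost below $2/C$ has been established for any nonzero noise level.

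In this paper, we show that the factor of two is not necessary, at any noise level. The encoders cut their operands into blocks of a fixed length and map the blocks to words of one shared dictionary. Since the AND is commutative, the gate outputs do not indicate which encoder sent which block, and so no capacity is spent on this information. The saving is at most one bit per block for two operands. It would normally be swamped by the loss of coding at a finite block length. We remove that loss in two steps. An ordinary channel code, superimposed through the same gates, collects the capacity that the dictionary leaves unused, and a linear code resolves the uncertainty that remains. For large alphabets, the resulting scheme meets the entropy bound for computing histograms to within $o(1)$ gates. We do not determine the optimal cost of the binary AND itself.

Several ingredients have a long history. Shared dictionaries for the OR channel are the superimposed codes of Kautz and Singleton~\cite{KS}. Recovering messages only up to their order is the premise of unsourced multiple access~\cite{Polyanskiy}, and recovering their histogram is that of type-based multiple access~\cite{MT,KOND}. Histograms have also been used to compute symmetric functions over wireless networks~\cite{GK,JWG}. Our estimates adapt arguments from channel resolvability~\cite{HV,Steinberg,Hayashi} and group testing~\cite{SC,CGHL}. What is new is a way of combining these tools that preserves a saving of a constant number of bits per block, together with vanishing error probability for the entire computation.

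Section~\ref{sec:problem} defines the model. Section~\ref{sec:main} presents a general coding theorem (Theorem~\ref{thm:general}) and its consequences. Section~\ref{sec:proof} proves the coding theorem and the histogram theorem, and Section~\ref{sec:discussions} lists some open questions. The remaining proofs are in the appendices.

Logarithms are binary unless written as $\ln$, and $h(\cdot)$ is the binary entropy function. We write $[M]=\{0,\ldots,M-1\}$ and $[1:K]=\{1,\ldots,K\}$. The field with $q$ elements is $\F_q$, relative entropy is $D(\cdot\|\cdot)$, and $\mathrm{BSC}(p)$ is the binary symmetric channel with crossover probability $p$. Products of binary words are taken coordinatewise. Standard facts on random coding and typical sets can be found in~\cite{EK}.

\section{Problem Statement}\label{sec:problem}

A noisy AND gate with $K\ge2$ inputs is the discrete memoryless MAC
\begin{equation}
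p(y|x_1,\ldots,x_K)=W(y|x_1x_2\cdots x_K),\qquad x_1,\ldots,x_K\in\{0,1\},
\end{equation}
where $W$ is a channel with binary input and a finite output alphabet $\mathcal Y$. We denote the noiseless gate output by $V=X_1\cdots X_K$ and the capacity of $W$ by $C$. We assume throughout that $C>0$.

Encoder $j\in[1:K]$ holds an operand $S_j^k\in[M]^k$, where $M\ge2$ and all symbols $S_{ji}$ are independent and uniform. Let $T_i$ be the histogram of $(S_{1i},\ldots,S_{Ki})$, that is, the vector that counts how often each element of $[M]$ appears. A $(k,n)$ code consists of
\begin{itemize}
\item $K$ encoders, where encoder $j$ assigns a word $x_j^n\in\{0,1\}^n$ to each $s_j^k\in[M]^k$, and
\item a decoder that assigns an estimate $\hat t^k$ to each output sequence $y^n\in\mathcal Y^n$.
\end{itemize}
Its probability of error is $P_e=\Prob\{\hat T^k\ne T^k\}$. A cost $\gamma$ is achievable if there are codes with $k\to\infty$, $\limsup n/k\le\gamma$, and $P_e\to0$. We write $\Gamma_K(M)$ for the infimum of the achievable costs.

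For $M=2$, the histogram is equivalent to the integer sum $S_{1i}+\cdots+S_{Ki}$, which determines every symmetric Boolean function. Let $\Gamma_K^{\wedge}$ be defined like $\Gamma_K(2)$, except that the decoder needs only the bitwise AND. The problem of Elias concerns $\Gamma_2^\wedge$. The histogram of $m$-bit blocks determines the sum in each of the $m$ positions, and therefore
\begin{equation}\label{eq:blocks}
\Gamma_K^\wedge\le\Gamma_K(2)\le\frac1m\,\Gamma_K(2^m),\qquad m\ge1.
\end{equation}

The sum capacity of the gate is $C$. It is attained by letting the encoders take turns, with the idle ones sending ones. Thus, recovering all operands costs exactly $K\log M/C$, which is $K/C$ for binary operands. We call this the separation cost.

\begin{remark}
Each encoder sees only its own operand, so that no computing can be done ahead of the gates. A two-input Boolean gate that is not affine becomes an AND gate after complementing some of its inputs and its output. Our results therefore apply equally to OR, NAND, NOR, and implication gates.
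\end{remark}

\section{Main results}\label{sec:main}

Our scheme uses a code for adding messages as a subroutine. Fix a prime $q>K$. We call $R>0$ an \emph{addition rate} if the sum of $K$ independent uniform vectors in $\F_q^r$, one at each encoder, can be decoded from $\lceil r\log q/R\rceil$ gates with error probability tending to zero as $r\to\infty$. The following rates are known.

\begin{lemma}[Addition rates]\label{lem:add}
Every positive $R<C/K$ is an addition rate. Moreover, let $K=2$ and $q=3$, let $U_1,U_2$ be i.i.d.\ binary random variables, and let $Y$ be the output of the gate on inputs $U_1,U_2$. Then every positive
\begin{equation}\label{eq:cf}
R<H(U_1)-H(U_1+U_2|Y)
\end{equation}
is an addition rate.
\end{lemma}

The first statement follows by time division. The second is the rate of nested linear codes, see~\cite[Theorem~1]{PP} and~\cite[Corollary~1]{LFPNG}. We include a short proof in Appendix~\ref{app:add}. For a noiseless gate and $U_j\sim\Bern(3/4)$, the right-hand side of~\eqref{eq:cf} is
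\begin{equation}\label{eq:cfvalue}
h(1/4)-\tfrac7{16}h(1/7)>0.5524.
\end{equation}

Next, we describe a single block of $N$ gates. A \emph{dictionary} is a map $g:[M]\to\{0,1\}^N$, and a \emph{mask} is a random word $Z^N\in\{0,1\}^N$. Let $S_1,\ldots,S_K$ be uniform on $[M]$ and independent of each other and of $Z^N$. Let $T$ be their histogram, and let $Y^N$ be the result of passing
\begin{equation}\label{eq:block}
V^N=Z^N\cdot g(S_1)\cdots g(S_K)
\end{equation}
through $N$ independent uses of $W$.

\begin{theorem}[Coding with a shared dictionary]\label{thm:general}
For every $N$, dictionary $g$, mask $Z^N$, and addition rate $R$,
\begin{equation}\label{eq:general}
\Gamma_K(M)\le\frac{N+H(T|Y^N,Z^N)/R}{1+I(Z^N;Y^N)/(K\log M)}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof}.

\begin{remark}
The numerator of~\eqref{eq:general} counts the gates in the block and those needed to resolve the remaining uncertainty about $T$. The denominator counts the source positions that are served: one through the dictionary, and the others as data carried by the mask. An all-ones dictionary with a capacity-achieving mask gives the separation cost as $N\to\infty$.
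\end{remark}

A very small dictionary is already enough to get below two.

\begin{example}
Let $K=2$, $M=4$, and $N=3$. Take the all-ones mask and the dictionary
\[
g(0)=111,\qquad g(1)=011,\qquad g(2)=101,\qquad g(3)=110.
\]
The word $V^3$ shows which nonzero symbols are present. The histogram is in doubt only if exactly one such symbol $s$ is present, in which case $(s,s)$, $(s,0)$, and $(0,s)$ are equally likely. Hence $H(T|V^3)=\frac9{16}h(1/3)<0.5166$. For $W=\mathrm{BSC}(p)$, all terms in~\eqref{eq:cf} and~\eqref{eq:general} are continuous in $p$. By~\eqref{eq:blocks} and~\eqref{eq:cfvalue},
\[
\limsup_{p\to0}\Gamma_2^\wedge\le\frac12\Bigl(3+\frac{0.5166}{0.5524}\Bigr)<1.968.
\]
\end{example}

Adding a fourth gate and a mask roughly triples the saving.

\begin{corollary}[Two operands, weak noise]\label{cor:weak}
Let $W=\mathrm{BSC}(p)$ with $h(p)\le0.1$. Then
\begin{equation}\label{eq:weak}
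\Gamma_2^\wedge\le\Gamma_2(2)\le\frac{2}{4.639-4h(p)}\left(4+\frac{0.2236+4h(p)}{0.5524-h(p)}\right).
\end{equation}
In particular, $\Gamma_2^\wedge<1.96$ for $p\le10^{-3}$, and $\Gamma_2^\wedge<1.9$ for $p\le10^{-6}$.
\end{corollary}

The calculation is in Appendix~\ref{app:weak}.

A fixed dictionary stops being useful when the noise is strong. The next theorem shows that large dictionaries work for every channel, and that they are asymptotically optimal.

\begin{theorem}[Cost of the histogram]\label{thm:hist}
For every $K\ge2$ and every $W$ with $C>0$,
\begin{equation}\label{eq:hist}
\Gamma_K(M)=\frac{K\log M-\log K!}{C}+o(1)\qquad\text{as }M\to\infty.
\end{equation}
\end{theorem}

The error term in~\eqref{eq:hist} is additive, which is what allows us to answer the question from the introduction.

\begin{corollary}[Separation is never optimal]\label{cor:main}
For every $K\ge2$ and every $W$ with $C>0$,
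\begin{equation}
\Gamma_K^\wedge\le\Gamma_K(2)<\frac KC.
\end{equation}
Thus, every symmetric Boolean function can be computed with strictly fewer gates per bit than are needed to deliver the operands.
\end{corollary}

\begin{IEEEproof}
By~\eqref{eq:blocks} and~\eqref{eq:hist}, $\Gamma_K(2)\le K/C-(\log K!-o(1))/(mC)$ as $m\to\infty$. The right-hand side is below $K/C$ for all large $m$.
\end{IEEEproof}

Finally, for many operands the saving is a large constant fraction of the separation cost.

\begin{theorem}[Many operands, weak noise]\label{thm:many}
For $W=\mathrm{BSC}(p)$,
\begin{equation}
\limsup_{K\to\infty}\,\limsup_{p\to0}\,\frac{\Gamma_K(2)}{K}\le\frac1{1+\ln2}<0.591.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:many}.

\begin{remark}
This constant comes from the threshold for nonadaptive group testing found in~\cite[Theorem~1.1]{CGHL}. The statement of that theorem does not suffice here. At the addition rate $C/K$, each bit of residual uncertainty costs $K/C$ gates, so we need more than a vanishing block error probability. Appendix~\ref{app:many} bounds the expected number of missed symbols instead.
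\end{remark}

\section{Proof of Theorems~\ref{thm:general} and~\ref{thm:hist}}\label{sec:proof}

We start with Theorem~\ref{thm:general}. Write $I=I(Z^N;Y^N)$ and $\delta=H(T|Y^N,Z^N)$. Fix $\e>0$, let $L$ be a large integer, and set
\begin{equation}
k'=\left\lfloor\frac{L\max\{I-\e,0\}}{\log M}\right\rfloor,\qquad k=KL+k',\qquad r=\left\lceil\frac{KL(\delta+2\e)}{\log q}\right\rceil.
\end{equation}
The first $KL$ symbols of each operand go through the dictionary. The last $k'$ symbols of operand $j$ form the \emph{direct message} of encoder $j$. There are two phases. The first has $KL$ blocks of $N$ gates, arranged in $K$ rounds of $L$ blocks. The second has $\lceil r\log q/R\rceil$ gates.

\medskip
\noindent{\bf Codebook generation.}
For each $j\in[1:K]$ and each possible direct message, draw a codeword consisting of $L$ independent copies of $Z^N$. Draw a matrix $\mathsf H\in\F_q^{r\times KLM}$ and vectors $\boldsymbol d_1,\ldots,\boldsymbol d_K\in\F_q^r$ uniformly. All of these choices are independent. Fix a code for adding vectors in $\F_q^r$ at rate $R$.

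\medskip
\noindent{\bf Encoding.}
In block $i$ of the first phase, encoder $j$ sends $g(S_{ji})$. If the block lies in round $j$, it first multiplies this word by the corresponding mask from the codeword of its direct message. Each block therefore has the form~\eqref{eq:block}.

Represent a symbol $s\in[M]$ by the unit vector in $\F_q^M$ with a one in position $s$. Let $\boldsymbol e_j\in\F_q^{KLM}$ be the concatenation of these vectors for $S_{j1},\ldots,S_{j,KL}$. Since $q>K$, the sum $\boldsymbol t=\boldsymbol e_1+\cdots+\boldsymbol e_K$ lists the first $KL$ histograms. In the second phase, encoder $j$ feeds $\mathsf H\boldsymbol e_j+\boldsymbol d_j$ to the addition code.

\medskip
\noindent{\bf Decoding.}
The decoder first recovers the direct message of each round by joint typicality decoding for the channel $p(y^N|z^N)$. This yields the last $k'$ histograms and all of the masks. From the second phase it recovers $\mathsf H\boldsymbol t$ by subtracting $\sum_j\boldsymbol d_j$ from the decoded sum. Let $y_{(i)}$ and $z_{(i)}$ be the output and the mask of block $i$, and define
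\begin{equation}
\Lc=\Bigl\{(t_1,\ldots,t_{KL}):\ \prod_{i=1}^{KL}p(t_i|y_{(i)},z_{(i)})\ge2^{-KL(\delta+\e)}\Bigr\}.
\end{equation}
The decoder outputs the element of $\Lc$ whose image under $\mathsf H$ is the recovered vector, provided that there is exactly one.

\medskip
\noindent{\bf Analysis of the probability of error.}
Let $\Lc$ be formed with the true masks. Decoding succeeds unless one of the following events occurs:
\begin{align*}
\Ec_1&=\{\text{some direct message is decoded incorrectly}\},\\
\Ec_2&=\{\text{the addition code fails}\},\\
\Ec_3&=\{\boldsymbol t\notin\Lc\},\\
\Ec_4&=\{\mathsf H\boldsymbol t'=\mathsf H\boldsymbol t\text{ for some }\boldsymbol t'\in\Lc\setminus\{\boldsymbol t\}\}.
\end{align*}
We bound their probabilities, averaged over the codebooks, as $L\to\infty$.

The symbols that go through the dictionary are i.i.d.\ and independent of the direct messages. Each round is thus $L$ uses of the memoryless channel $p(y^N|z^N)$. Either $k'=0$ or the rate is at most $I-\e$, so $\Prob(\Ec_1)\to0$. The vectors $\boldsymbol d_j$ make the inputs to the addition code independent and uniform, so $\Prob(\Ec_2)\to0$. Averaged over the codebooks, the triples $(T_i,Y_{(i)},Z_{(i)})$ are i.i.d., and the law of large numbers gives $\Prob(\Ec_3)\to0$. Finally, $\Lc$ and $\boldsymbol t$ do not depend on $\mathsf H$, and $|\Lc|\le2^{KL(\delta+\e)}$. Hence
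\[
\Prob(\Ec_4)\le2^{KL(\delta+\e)}q^{-r}\le2^{-KL\e}.
\]
It follows that some deterministic sequence of codes has $P_e\to0$. Its cost tends to
\[
\frac{N+(\delta+2\e)/R}{1+\max\{I-\e,0\}/(K\log M)},
\]
and letting $\e\to0$ proves Theorem~\ref{thm:general}.

\medskip
We turn to Theorem~\ref{thm:hist}. Write $\ell=K\log M$ and $\kappa=\log K!$. A histogram is consistent with at most $K!$ ordered tuples, and with exactly $K!$ when the symbols are distinct. The latter event has probability at least $1-K^2/M$. Therefore
\begin{equation}\label{eq:HT}
H(T)=\ell-\kappa+o(1)\qquad\text{as }M\to\infty.
\end{equation}

\noindent{\bf Converse.}
For any code, Fano's inequality gives
\[
kH(T)\le I(V^n;Y^n)+1+P_ek\ell\le nC+1+P_ek\ell.
\]
Hence $\Gamma_K(M)\ge H(T)/C$, which by~\eqref{eq:HT} is the lower bound in~\eqref{eq:hist}.

\medskip
\noindent{\bf Choice of the dictionary and the mask.}
Let $\Bern(\pi)$ be a capacity-achieving input distribution for $W$, and let $Q$ be its output distribution. Since $C>0$, we have $0<\pi<1$. The optimality conditions for capacity~\cite[Theorem~4.5.1]{Gallager} then give
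\begin{equation}\label{eq:kkt}
D(W(\cdot|0)\|Q)=D(W(\cdot|1)\|Q)=C.
\end{equation}
Fix $b\in(\pi,1)$ and put $a=(\pi/b)^{1/K}$. Let $X_1,\ldots,X_K\sim\Bern(a)$ and $Z\sim\Bern(b)$ be independent. Let $X=X_1\cdots X_K$, and let $Y$ be the output of $W$ on input $XZ$. Then $Y\sim Q$. Define
\[
I_0=I(X_1,\ldots,X_K;Y),\qquad I_1=I(X_1,\ldots,X_K;Y|Z).
\]

We claim that $I_0<I_1$. By independence, $I_1-I_0=I(X_1,\ldots,X_K;Z|Y)\ge I(X;Z|Y)$. Choose $y$ with $W(y|0)>W(y|1)$. The conditional pmf of $(X,Z)$ given $Y=y$ is proportional to $p(x)p(z)W(y|xz)$. The $2\times2$ matrix $[W(y|xz)]_{x,z}$ has determinant $W(y|0)(W(y|1)-W(y|0))\ne0$. So this pmf is not a product, and the claim follows.

Note also that $I_1\le C$, and that $I_0=I(X;Y)\to C$ as $b\to1$ by continuity.

Fix $\beta\in(I_0,I_1)$ and let $N=\lceil\ell/\beta\rceil$. Take the mask to be i.i.d.\ $\Bern(b)$, and draw all $MN$ entries of the dictionary i.i.d.\ $\Bern(a)$. For a given dictionary, define
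\[
\Delta(g)=D(P_{Y^N}\|Q^N),\qquad\delta(g)=H(T|Y^N,Z^N).
\]
The rate $\beta$ is high enough that the dictionary looks like memoryless noise when the mask is unknown. It is low enough that the dictionary can be decoded when the mask is known. The next two lemmas make this precise, and they are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}[Output statistics]\label{lem:res}
$\E[\Delta(g)]\to0$ as $M\to\infty$.
\end{lemma}

\begin{lemma}[Residual uncertainty]\label{lem:dec}
$\E[\delta(g)]\to0$ as $M\to\infty$.
\end{lemma}

\noindent{\bf Evaluation of the bound.}
For each $M$, choose a dictionary for which $\Delta+\delta$ is at most its mean. By~\eqref{eq:kkt}, $I(V^N;Y^N)=NC-\Delta$. Consequently,
\begin{align}
I(Z^N;Y^N)&\stackrel{(a)}=I(V^N;Y^N)-I(T;Y^N|Z^N)\nonumber\\
&\ge NC-\Delta-H(T)\nonumber\\
&\stackrel{(b)}=NC-\ell+\kappa-o(1),\label{eq:maskrate}
\end{align}
where $(a)$ holds because $V^N$ is a function of $(T,Z^N)$, and $(b)$ uses~\eqref{eq:HT} and Lemma~\ref{lem:res}. Now apply Theorem~\ref{thm:general} with the addition rate $C/(2K)$. By~\eqref{eq:maskrate}, Lemma~\ref{lem:dec}, and $\ell/N\to\beta$,
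\begin{align*}
\Gamma_K(M)&\le\frac{\ell\,(N+o(1))}{NC+\kappa-o(1)}
=\frac\ell C\left(1-\frac{\kappa-o(1)}{NC+\kappa-o(1)}\right)
=\frac\ell C-\frac\beta C\cdot\frac\kappa C+o(1).
\end{align*}
Thus $\limsup_{M\to\infty}(\Gamma_K(M)-\ell/C)\le-\beta\kappa/C^2$. Letting $b\to1$ forces $\beta\to C$, which completes the proof of Theorem~\ref{thm:hist}.

\section{Discussions}\label{sec:discussions}

We have shown that noisy AND gates are strictly more useful than noisy wires for computing the AND, whatever the noise. This is consistent with the negative results in~\cite{Elias,Winograd,Ahlswede}, since our decoder learns much more than the result. It cannot, however, learn both operands, because the gates have discarded part of that information.

The exact cost of the binary AND remains undetermined. Fano's inequality gives $\Gamma_2^\wedge\ge h(1/4)/C>0.811/C$, which is far from our upper bounds. Under strong noise, the saving in Corollary~\ref{cor:main} may be small, and we have not tried to optimize it. We also do not know whether the ratio $\Gamma_K(2)/K$ stays bounded away from zero as $K$ grows.

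Our error probability is averaged over uniform operands, and the mask code relies on this when it treats the dictionary words as noise. Whether deterministic encoders can beat the factor of two for every pair of operands is an open question.

\appendices

\section{Proof of Lemma~\ref{lem:add}}\label{app:add}

We prove~\eqref{eq:cf} by the random binning method of~\cite{YAG}, with linear maps as bins. Let $n=\lceil r\log3/R\rceil$. Choose $R'$ with
\[
H(U_1+U_2|Y)<R'<H(U_1)-R,
\]
and let $r'=\lceil nR'/\log3\rceil$. Draw $\mathsf A\in\F_3^{r\times n}$ and $\mathsf B\in\F_3^{r'\times n}$ independently and uniformly.

Suppose first that i.i.d.\ sequences $U_1^n,U_2^n$ are fed to the gates, and regard them as vectors over $\F_3$. Since $R'>H(U_1+U_2|Y)$, the list decoding argument for $\Ec_3$ and $\Ec_4$ in Section~\ref{sec:proof} recovers $U_1^n+U_2^n$ from $Y^n$ and $\mathsf BU_1^n+\mathsf BU_2^n$ with vanishing error probability. Since $R+R'<H(U_1)$, the leftover hash lemma~\cite{HILL}, applied to the typical set, shows that the expected total variation distance of $(\mathsf AU_j^n,\mathsf BU_j^n)$ from uniform tends to zero. Fix matrices with both properties.

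Now draw $\boldsymbol b_1,\boldsymbol b_2\in\F_3^{r'}$ independently and uniformly, and reveal them to all parties. Given its message $\boldsymbol m_j$, encoder $j$ samples $U_j^n$ from its conditional distribution given $(\mathsf AU_j^n,\mathsf BU_j^n)=(\boldsymbol m_j,\boldsymbol b_j)$. It sends an arbitrary word if this event has probability zero. The resulting joint distribution is within $o(1)$ in total variation of the one in the previous paragraph. The decoder therefore recovers $\mathsf A(U_1^n+U_2^n)=\boldsymbol m_1+\boldsymbol m_2$ with probability $1-o(1)$. Fixing $\boldsymbol b_1,\boldsymbol b_2$ and the randomness of the encoders gives a deterministic code.

\section{Proof of Corollary~\ref{cor:weak}}\label{app:weak}

Let $K=2$ and $M=N=4$. Let $g(s)$ have a single zero, in position $s$, and let the mask be i.i.d.\ $\Bern(0.9)$. The histogram takes four values with probability $1/16$ and six with probability $1/8$, so $H(T)=3.25$.

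The word $g(S_1)g(S_2)$ has one zero with probability $1/4$ and two with probability $3/4$. The mask turns each remaining one into a zero with probability $0.1$. Thus $V^4$ has $\nu=1,2,3,4$ zeros with respective probabilities
\[
(P_1,P_2,P_3,P_4)=(0.18225,\ 0.66825,\ 0.14175,\ 0.00775).
\]
Words with the same number of zeros are equally likely, so
\[
H(V^4)=\sum_{\nu=1}^4P_\nu\log\frac{\binom4\nu}{P_\nu}=3.66549\ldots.
\]
The conditional distribution of $V^4$ given the mask is as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
zeros in $Z^4$ & probability & $16\times$ conditional pmf of $V^4$ & entropy\\\hline
0 & 0.6561 & $(1,1,1,1,2,2,2,2,2,2)$ & $3.25$\\
1 & 0.2916 & $(1,3,3,3,2,2,2)$ & $2.73345\ldots$\\
2 & 0.0486 & $(4,5,5,2)$ & $1.92379\ldots$\\
3 & 0.0036 & $(9,7)$ & $0.98869\ldots$\\
4 & 0.0001 & $(16)$ & $0$
\end{tabular}
\end{center}
Averaging gives $H(V^4|Z^4)=3.02645\ldots$. Since $V^4$ is a function of the independent pair $(T,Z^4)$,
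\[
I(Z^4;V^4)>0.639,\qquad H(T|V^4,Z^4)=H(T)-H(V^4|Z^4)<0.2236.
\]

For the $\mathrm{BSC}(p)$ we have $H(V^4|Y^4)\le4h(p)$. Replacing $V^4$ by $Y^4$ therefore lowers the mutual information, and raises the conditional entropy, by at most $4h(p)$. In the same way, Lemma~\ref{lem:add} and~\eqref{eq:cfvalue} show that $0.5524-h(p)$ is an addition rate. Substituting in~\eqref{eq:general} and using~\eqref{eq:blocks} with $m=2$ gives~\eqref{eq:weak}. The right-hand side of~\eqref{eq:weak} increases with $h(p)$. It equals $1.958\ldots$ at $p=10^{-3}$ and $1.899\ldots$ at $p=10^{-6}$.

\section{Proof of Theorem~\ref{thm:many}}\label{app:many}

Fix $\e\in(0,1)$ and set
\[
B=\Bigl\lceil\frac K{\ln2}\Bigr\rceil,\qquad L=\lceil(1+\e)\log K\rceil,\qquad m=\Bigl\lfloor\Bigl(1+\frac1{\ln2}\Bigr)\log K\Bigr\rfloor.
\]
Let $M=2^m$ and $N=LB$, and use the all-ones mask. Divide the $N$ positions into $L$ groups of size $B$. Each word $g(s)$ has exactly one zero in each group, and these positions are chosen independently and uniformly. We will show that
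\begin{equation}\label{eq:goal}
\E[H(T|V^N)]\to0\qquad\text{as }K\to\infty,
\end{equation}
where the expectation is over the dictionary.

This implies the theorem. Indeed, $H(T|Y^N)\le H(T|V^N)+Nh(p)$, and every positive rate below $(1-h(p))/K$ is an addition rate. Theorem~\ref{thm:general} and~\eqref{eq:blocks} then give
\[
\limsup_{p\to0}\frac{\Gamma_K(2)}K\le\frac{N+K\cdot o(1)}{Km}\longrightarrow\frac{1+\e}{1+\ln2},
\]
and $\e$ is arbitrary.

\medskip
\noindent{\bf Removing repeated symbols.}
Define $S_1',\ldots,S_K'$ in order. If $S_j\notin\{S'_1,\ldots,S'_{j-1}\}$, let $S_j'=S_j$ and $G_j=0$. Otherwise, draw $S_j'$ uniformly from the complement of that set and let $G_j=(S_j,S_j')$. Then $\Sc=\{S_1',\ldots,S_K'\}$ is a uniformly random $K$-element subset of $[M]$, and it contains every $S_j$. Since $\Prob\{G_j\ne0\}\le K/M$ and $M\ge K^{2.4}/2$, the vector $G=(G_1,\ldots,G_K)$ satisfies
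\[
H(G)\le K\Bigl(h(K/M)+\frac{2K}M\log M\Bigr)\to0.
\]
The word $\tilde V^N=\prod_{s\in\Sc}g(s)$ is a function of $(V^N,G)$, and $T$ is a function of $(\Sc,G)$. For every dictionary, it follows that
\begin{equation}\label{eq:genie}
H(T|V^N)\le H(G)+H(\Sc|\tilde V^N).
\end{equation}

Call a $K$-element set \emph{consistent} if the product of its words is $\tilde V^N$. Let $P_j$ be the probability that some consistent set omits exactly $j$ elements of $\Sc$. Such a set is obtained by removing a subset $\Ac\subseteq\Sc$ and inserting a set $\Bc$ disjoint from $\Sc$, with $|\Ac|=|\Bc|=j$. Put $\rho=\e/12$, and fix $\eta\in(0,1)$ so small that $x=\frac12+3\eta^\rho$ satisfies
\begin{equation}\label{eq:eta}
xe^{\eta/2}\le2^{-(1+\e/2)/(1+\e)}.
\end{equation}
We treat small and large $j$ separately, always for sufficiently large $K$.

\medskip
\noindent{\bf The case $1\le j\le\eta K$.}
Fix $\Ac$. Let $u_l$ be the number of positions in group $l$ at which some word of $\Ac$ has a zero and no word of $\Sc\setminus\Ac$ does. For the new set to be consistent, the zeros of $\Bc$ must cover these positions. Given the words of $\Sc$, this has probability at most $\prod_l(j/B)^{u_l}\le\prod_l\eta^{u_l}$. We take a union bound over $\Bc$, apply $\min\{1,t\}\le t^\rho$, and then take a union bound over $\Ac$. As the groups are independent,
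\begin{equation}\label{eq:smallj}
P_j\le K^jM^{\rho j}\bigl(\E[\eta^{\rho u_1}]\bigr)^L.
\end{equation}

Let $F$ be the fraction of the first group occupied by the zeros of $\Sc\setminus\Ac$. Reveal the zeros of $\Ac$ one at a time. Each falls on an occupied position with conditional probability at most $F+\eta$, and otherwise contributes a factor $\eta^\rho$. Hence
\[
\E[\eta^{\rho u_1}|F]\le(F+2\eta^\rho)^j.
\]
We have $\E F\le1-(1-1/B)^K\le\frac12+\eta^\rho$. The inequality $t\le xe^{(t-x)/x}$ then gives $F+2\eta^\rho\le xe^{(F-\E F)/x}$. The variable $F$ depends on at most $K$ independent choices, each of which changes it by at most $1/B$. The bounded differences inequality~\cite{McDiarmid} yields $\E e^{\lambda(F-\E F)}\le e^{\lambda^2K/(8B^2)}$. With $\lambda=j/x\le2j$ and $K\le B$, we obtain
\[
\E[\eta^{\rho u_1}]\le x^je^{j^2K/(2B^2)}\le(xe^{\eta/2})^j.
\]
Since $M\le K^3$, it follows from~\eqref{eq:eta} and~\eqref{eq:smallj} that
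\[
P_j\le\bigl(K\cdot K^{\e/4}\cdot K^{-(1+\e/2)}\bigr)^j=K^{-\e j/4}.
\]

\medskip
\noindent{\bf The case $\eta K<j\le K$.}
Fix $\Ac$ and $\Bc$, and consider one group. The sets $\Sc\setminus\Ac$, $\Ac$, and $\Bc$ place $K-j$, $j$, and $j$ zeros in it. Replace these three counts by independent Poisson variables with the same means. The positions then become independent, and the two products differ at a given position with probability
\[
2e^{-K/B}(1-e^{-j/B})\ge1-e^{-j/B}.
\]
They agree on the whole group with probability at most $e^{-j}$. A Poisson variable with an integer mean between $0$ and $K$ equals its mean with probability at least $1/(e\sqrt K)$. In the original model, the probability of agreement on a group is therefore at most $e^3K^{3/2}e^{-j}$. Using $M\le K^{1+1/\ln2}$ and $e^{-L}\le K^{-(1+\e)/\ln2}$,
\[
P_j\le2^K\Bigl(\frac{eM}j\Bigr)^j(e^3K^{3/2})^Le^{-jL}
\le2^{K+O(\log^2K)}\Bigl(\frac e\eta K^{-\e/\ln2}\Bigr)^j=2^{-\Omega(K\log K)}.
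\]

\medskip
\noindent{\bf Conclusion.}
Let $\hat\Sc$ be the first consistent set in a fixed order, and let $\Lambda=|\Sc\setminus\hat\Sc|$. The two cases give $\mu=\E\Lambda\le\sum_jjP_j=O(K^{-\e/4})$. Given $\hat\Sc$ and $\Lambda=j$, there are at most $(KM)^j$ possibilities for $\Sc$. The geometric distribution maximizes entropy for a given mean, and so
\[
\E[H(\Sc|\tilde V^N)]\le H(\Lambda)+\mu\log(KM)\le(1+\mu)h\Bigl(\frac\mu{1+\mu}\Bigr)+\mu\log(KM)\to0.
\]
Together with~\eqref{eq:genie}, this proves~\eqref{eq:goal}.

\section{Proof of Lemmas~\ref{lem:res} and~\ref{lem:dec}}\label{app:lemmas}

We use the single-letter variables $X_1,\ldots,X_K,Z,Y$ from Section~\ref{sec:proof}, and write $X_J=(X_j:j\in J)$. The $X_j$ are independent and enter the channel symmetrically. Hence
\[
I(X_j;Y|X_1,\ldots,X_{j-1})=I(X_j;Y,X_1,\ldots,X_{j-1})
\]
is nondecreasing in $j$, and the same is true after conditioning on $Z$. By the chain rule and symmetry, every $J\subseteq[1:K]$ satisfies
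\begin{equation}\label{eq:sym}
I(X_J;Y)\le\frac{|J|}KI_0,\qquad I(X_J;Y|X_{J^c},Z)\ge\frac{|J|}KI_1.
\end{equation}
The choice of $N$ gives
\begin{equation}\label{eq:N}
(N-1)\beta<K\log M\le N\beta.
\end{equation}
Let $\Dc\subseteq[M]^K$ be the set of tuples with distinct entries. Then $\Prob\{(S_1,\ldots,S_K)\notin\Dc\}\le K^2/M$, and $|\Dc|\ge M^K/2$ for $M\ge K^2$.

\subsection{Proof of Lemma~\ref{lem:res}}

Let $P'$ be the distribution of $Y^N$ for a given dictionary, conditioned on $(S_1,\ldots,S_K)\in\Dc$. By~\eqref{eq:kkt}, the output distribution of any fixed input word has relative entropy $NC$ with respect to $Q^N$. Convexity gives
\[
\Delta(g)\le D(P'\|Q^N)+\frac{K^2}MNC.
\]
The last term tends to zero since $N=O(\log M)$.

We have $\E[D(P'\|Q^N)]=\E[\log(P'(Y^N)/Q^N(Y^N))]$, where the expectation is over the dictionary, a uniform tuple in $\Dc$, and the output. By symmetry we may fix the tuple. Denote its words by $X_1^N,\ldots,X_K^N$. The other dictionary words are independent of these words and of $Y^N$. By Jensen's inequality, we may move the expectation over them inside the logarithm.

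The quantity $P'(Y^N)$ is the average over $s\in\Dc$ of the likelihood of $Y^N$ under the tuple $s$. We classify $s$ by the set $J\subseteq[1:K]$ of true symbols that it contains, in any positions. Since the channel is symmetric in its inputs, the conditional expectation of the likelihood is $\prod_ip(Y_i|X_{J,i})$. For $J=\emptyset$ this equals $Q^N(Y^N)$, and such tuples make up at most all of $\Dc$. For $J\ne\emptyset$ there are at most $K!\,M^{K-|J|}$ such tuples. Therefore
\[
\E[D(P'\|Q^N)]\le\E\Bigl[\log\Bigl(1+\sum_{J\ne\emptyset}\Xi_J\Bigr)\Bigr],\qquad
\Xi_J=2K!\,M^{-|J|}\prod_{i=1}^N\frac{p(Y_i|X_{J,i})}{Q(Y_i)}.
\]
For $\rho\in(0,1]$, we have $(1+\sum_J\Xi_J)^\rho\le1+\sum_J\Xi_J^\rho$. The last expectation is thus at most $\rho^{-1}\log e\,\sum_{J\ne\emptyset}\E[\Xi_J^\rho]$.

As $\rho\to0$,
\[
\frac1\rho\log\E\Bigl[\Bigl(\frac{p(Y|X_J)}{Q(Y)}\Bigr)^\rho\Bigr]\to I(X_J;Y)\le\frac{|J|}KI_0<\frac{|J|}K\beta,
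\]
by~\eqref{eq:sym}. Fix $\rho$ so small that the left-hand side is below $|J|\beta/K$ for every nonempty $J$. By~\eqref{eq:N}, each $\E[\Xi_J^\rho]$ then decays exponentially in $N$, which proves the lemma.

\subsection{Proof of Lemma~\ref{lem:dec}}

Fix $\beta'\in(\beta,I_1)$. For a $K$-element set $\Ac\subseteq[M]$ and a nonempty subset $\Bc\subseteq\Ac$, define
\[
\sigma(\Ac,\Bc)=\sum_{i=1}^N\log\frac{p(Y_i|g_i(\Ac),Z_i)}{p(Y_i|g_i(\Ac\setminus\Bc),Z_i)}.
\]
Here $g_i(\Ac)$ lists the $i$th entries of the words of $\Ac$. In the denominator, the missing inputs are averaged over $\Bern(a)$. We set $\sigma=-\infty$ if some numerator is zero. Say that $\Ac$ \emph{passes} if $\sigma(\Ac,\Bc)>N|\Bc|\beta'/K$ for every nonempty $\Bc\subseteq\Ac$. If exactly one set passes, we take its indicator vector as the estimate of $T$.

Condition on a true tuple in $\Dc$, and let $\Sc$ be its set of entries. Each $\sigma(\Sc,\Bc)$ is a sum of $N$ bounded i.i.d.\ variables. By~\eqref{eq:sym}, their mean is at least $|\Bc|I_1/K$. Hoeffding's inequality shows that $\Sc$ passes except with a probability exponentially small in $N$.

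Now let $\Ac\ne\Sc$, and put $\Bc=\Ac\setminus\Sc$ and $j=|\Bc|$. The words of $\Bc$ are independent of $Y^N$, $Z^N$, and the words of $\Ac\setminus\Bc$. Averaging over them gives $\E[2^{\sigma(\Ac,\Bc)}]\le1$. By Markov's inequality, $\Ac$ passes with probability at most $2^{-Nj\beta'/K}$. By~\eqref{eq:N}, the number of such sets for a given $j$ is at most $2^KM^j\le2^K2^{Nj\beta/K}$. Hence the probability that any wrong set passes is also exponentially small in $N$.

Averaged over the dictionary, the estimate is therefore wrong with probability $\theta\le K^2/M+2^{-\Omega(N)}=M^{-\Omega(1)}$. Fano's inequality and the concavity of $h$ give
\[
\E[\delta(g)]\le h(\theta)+\theta K\log M\to0,
\]
which proves the lemma.

\begin{thebibliography}{99}

\bibitem{Elias} P. Elias, ``Computation in the presence of noise,'' \emph{IBM J. Res. Develop.}, vol. 2, no. 4, pp. 346--353, 1958.

\bibitem{PR} W. W. Peterson and M. O. Rabin, ``On codes for checking logical operations,'' \emph{IBM J. Res. Develop.}, vol. 3, no. 2, pp. 163--168, 1959.

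\bibitem{Winograd} S. Winograd, ``Coding for logical operations,'' \emph{IBM J. Res. Develop.}, vol. 6, no. 4, pp. 430--436, 1962.

\bibitem{Ahlswede} R. Ahlswede, ``Improvements of Winograd's result on computation in the presence of noise,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, no. 6, pp. 872--877, 1984.

\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 2, pp. 219--221, 1979.

\bibitem{NG} B. Nazer and M. Gastpar, ``Computation over multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, no. 10, pp. 3498--3516, 2007.

\bibitem{PP} A. Padakandla and S. S. Pradhan, ``Computing sum of sources over an arbitrary multiple access channel,'' arXiv:1301.5684, 2013.

\bibitem{LFPNG} S. H. Lim, C. Feng, A. Pastore, B. Nazer, and M. Gastpar, ``Towards an algebraic network information theory: Simultaneous joint typicality decoding,'' arXiv preprint, Jan. 2019.

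\bibitem{KND} N. Karamchandani, U. Niesen, and S. Diggavi, ``Computation over mismatched channels,'' arXiv:1204.5059, 2012.

\bibitem{KS} W. H. Kautz and R. C. Singleton, ``Nonrandom binary superimposed codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 10, no. 4, pp. 363--377, 1964.

\bibitem{Polyanskiy} Y. Polyanskiy, ``A perspective on massive random-access,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2017.

\bibitem{MT} G. Mergen and L. Tong, ``Type based estimation over multiaccess channels,'' \emph{IEEE Trans. Signal Process.}, vol. 54, no. 2, pp. 613--626, 2006.

\bibitem{KOND} D. P. Krishnan, K. Okumus, K.-H. Ngo, and G. Durisi, ``An achievability bound for type-based unsourced multiple access,'' arXiv:2504.19916, 2025.

\bibitem{GK} A. Giridhar and P. R. Kumar, ``Computing and communicating functions over sensor networks,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 23, no. 4, pp. 755--764, 2005.

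\bibitem{JWG} S.-W. Jeon, C.-Y. Wang, and M. Gastpar, ``Computation over Gaussian networks with orthogonal components,'' arXiv:1310.7112, 2013.

\bibitem{HV} T. S. Han and S. Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, no. 3, pp. 752--772, 1993.

\bibitem{Steinberg} Y. Steinberg, ``Resolvability theory for the multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, no. 2, pp. 472--487, 1998.

\bibitem{Hayashi} M. Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 4, pp. 1562--1575, 2006.

\bibitem{SC} J. Scarlett and V. Cevher, ``Phase transitions in group testing,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2016.

\bibitem{CGHL} A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, and P. Loick, ``Information-theoretic and algorithmic thresholds for group testing,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 12, 2020, arXiv:1902.02202.

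\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{Gallager} R. G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem{YAG} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 11, pp. 6760--6786, 2014.

\bibitem{HILL} J. H{\aa}stad, R. Impagliazzo, L. A. Levin, and M. Luby, ``A pseudorandom generator from any one-way function,'' \emph{SIAM J. Comput.}, vol. 28, no. 4, pp. 1364--1396, 1999.

\bibitem{McDiarmid} C. McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}. Cambridge University Press, 1989, pp. 148--188.

\end{thebibliography}

\end{document}
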